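\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\DD{{\mathcal{D}}}
\def\1{{\mathbf 1}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that every finite set is a sum range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J. O. Wojtaszczyk proved that every finite subset of an infinite-dimensional Banach space is the
sum range of some series. This paper gives a short proof of his theorem. One construction, modelled
on a telescoping sum, handles any number of points in any position, and the unwanted sums are
excluded by a covariance estimate. The only result quoted without proof is Dvoretzky's theorem.
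\end{abstract}

\section{Introduction}

By the theorem of L\'evy and Steinitz, the sums of all convergent rearrangements of a convergent
series in a finite-dimensional space form an affine subspace. In any Banach space this set of sums
is called the {\em sum range} of the series. J. Marcinkiewicz, answering a question of S. Banach,
found a series in $L_2[0,1]$ with a non-convex sum range, and V. M. Kadets \cite{VK} showed that
such series exist in every infinite-dimensional Banach space. A series with exactly two sums was
proposed by M. I. Kadets and verified by K. Wo\'zniakowski \cite{KW} and by P. A. Kornilov
\cite{Ko}, who also obtained arithmetic progressions as sum ranges. The book \cite{KK} gives an
account of these results. Finally J. O. Wojtaszczyk \cite{W} proved that {\em every finite subset
of every infinite-dimensional Banach space is the sum range of a series}.

The proof in \cite{W}, the only one known to me, has five stages. It analyses the two-point series
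quantitatively, builds a three-point series and rules out a fourth sum, adds further points by
induction, modifies the series to allow affinely dependent points, and transfers the result from
$L_2$ to other spaces. Here the same theorem (Theorem \ref{main}) is proved with a different
series, for which these stages are not needed. The series is defined directly in the given space,
and it treats all the points alike. Exponential weights built into it make all the errors summable,
so that the analysis reduces to two elementary lemmas.

Several ingredients come from earlier work. Integer-valued functions that cancel in small blocks
appear in Marcinkiewicz's example, and the use of independent coordinates is the idea of
M. I. Kadets. Lemma \ref{static} is a relative of \cite[Lemma 3]{W}, which also plays independence
against integrality. Splitting the partial sums into stretches, each of which uses up a definite
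part of one level of the series, is a device of Wo\'zniakowski (see \cite[Section 2]{W}); a form of
it appears in Lemma \ref{dynamic}. The passage to arbitrary spaces through Dvoretzky's theorem is
due to V. M. Kadets \cite{VK}.

Throughout, $X$ is an infinite-dimensional Banach space with norm $\|\cdot\|$. We take the scalars
to be real, since a complex space can be regarded as a real one without affecting sum ranges. The
norm of a Hilbert space is written $\|\cdot\|_2$.

\section{The results of A. Dvoretzky and S. Mazur}

We need the following form of Dvoretzky's theorem \cite{D}: {\em for every finite-dimensional
Hilbert space $H$ and every infinite-dimensional Banach space $Y$ there is a linear map $J:H\to Y$
with $\|h\|_2\le\|Jh\|\le2\|h\|_2$ for all $h\in H$.} Together with Mazur's construction of basic
sequences (see \cite[Section 1.a]{LT}) it yields a standard lemma, whose proof we recall.

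\begin{lemma}\label{embed}
Let $V\subset X$ be a finite-dimensional subspace and let $H_0,H_1,\ldots$ be finite-dimensional
Hilbert spaces. There are linear maps $J_n:H_n\to X$ with $\|h\|_2\le\|J_nh\|\le2\|h\|_2$ such that
for every finite sum $x=v+\sum_mJ_mh_m$, where $v\in V$ and $h_m\in H_m$, and for every $n\ge0$,
\begin{equation}\label{proj}
\Big\|v+\sum_{m<n}J_mh_m\Big\|\le2\|x\|\qquad\mbox{and}\qquad\|h_n\|_2\le4\|x\|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $J_m$ has been chosen for $m<n$. The space $V_n=V+\sum_{m<n}J_mH_m$ is finite-dimensional,
so there is a finite set $\Phi_n\subset X^*$ of norm-one functionals with
$\|w\|\le2\max_{\varphi\in\Phi_n}|\varphi(w)|$ for $w\in V_n$. Choose $J_n$ by Dvoretzky's theorem,
taking for $Y$ the common kernel of the functionals in $\Phi_0\cup\dots\cup\Phi_n$. Then the
functionals in $\Phi_n$ vanish on $J_mH_m$ for all $m\ge n$, which gives the first inequality. The
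second follows from the first, applied to $n$ and to $n+1$.
\end{proof}

\section{The $r$-point series}\label{series}

Let $F=\{f_0,\ldots,f_{r-1}\}\subset X$, where $r\ge2$ and repetitions are allowed. Let
$Q=[0,1)^r$, with Lebesgue measure and coordinates $\omega_0,\ldots,\omega_{r-1}$. All integrals
are taken over $Q$. We extend the notation periodically: $f_{n+r}=f_n$ and $\omega_{n+r}=\omega_n$.

Our model is the divergent series $f_0+(f_1-f_0)+(f_2-f_1)+\cdots$. Any $r$ consecutive differences
cancel, so it can be bracketed to give any point of $F$. We shall cut each of its terms into small
pieces, indexed by subcubes of $Q$, and attach to the pieces extra components which restrict the
order in which they can be added.

Let $E_n$ be the orthogonal projection of $L_2(Q)$ onto the functions of $\omega_n$ alone, that is,
integration over the other coordinates. Put $R_n=I-E_n$, so that $R_{n+r}=R_n$. For $n\ge0$ let
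$\DD_n$ be the partition of $Q$ into half-open cubes of side $8^{-n}$, and let $H_n\subset L_2(Q)$
consist of the functions constant on each cube of $\DD_{n+1}$. Note that $R_nH_n\subset H_n$. Take
the maps $J_n$ given by Lemma \ref{embed} for these spaces and $V=\lin F$, and define
$T_n:H_n\to X$ by
$$T_nu=\Big(\int u\Big)f_n+2^nJ_nR_nu .$$
Put $T_{-1}=0$. The terms of our series are the vectors
\begin{equation}\label{terms}
x_A=T_n\chi_A-T_{n-1}\chi_A,\qquad A\in\DD_n,\quad n\ge0 .
\end{equation}
We call $n$ the {\em level} of $x_A$. Each level contains finitely many terms. With
$C=2+\max_j\|f_j\|$ we have
\begin{align}
\|T_nu\|&\le C2^n\|u\|_2&&\mbox{for all $u\in H_n$,}\label{bound}\\
T_nu&=\Big(\int u\Big)f_n&&\mbox{if $u\in H_n$ depends only on $\omega_n$.}\label{free}
\end{align}

\begin{prop}\label{attain}
For each $j\in\{0,\ldots,r-1\}$ the terms (\ref{terms}) can be arranged into a series converging
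to $f_j$.
\end{prop}

\begin{proof}
Begin with all the terms of levels $0,\ldots,j$. Their sum telescopes to $T_j\1=f_j$. Then, for
$k=j,\,j+r,\,j+2r,\ldots$ in turn, list the terms of levels $k+1,\ldots,k+r$ block by block, as
follows. Cut $Q$ into the slabs
$$P=\{\omega\in Q:\ i\,8^{-k-1}\le\omega_j<(i+1)8^{-k-1}\},\qquad 0\le i<8^{k+1}.$$
The block of $P$ consists of the terms $x_A$ of these levels with $A\subset P$, in any order. Since
$\chi_P$ depends only on $\omega_j=\omega_k=\omega_{k+r}$, by (\ref{free}) the sum of the block is
$$\sum_{n=k+1}^{k+r}(T_n-T_{n-1})\chi_P=T_{k+r}\chi_P-T_k\chi_P=0 .$$
The sum of any part of the block has the form $\sum_{n=k+1}^{k+r}(T_n-T_{n-1})g_n$ with
$0\le g_n\le\chi_P$. By (\ref{bound}) its norm is at most $2rC\,2^{k+r}8^{-k/2}$, which tends to
$0$ as $k\to\infty$. Hence the partial sums converge to $f_j$.
\end{proof}

\section{Auxiliary lemmas}

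To show that there are no other sums we need two lemmas on integer-valued functions
$y_0,\ldots,y_{r-1}$ on $Q$ such that each $y_j$ is close to a function of $\omega_j$.

\begin{lemma}\label{static}
Let $y_0,\ldots,y_{r-1}\in L_2(Q)$ be integer-valued, with
$\sum_i\|R_iy_i\|_2\le\eps\le\frac12$, and suppose $g=\sum_iy_i$ takes values in $\{0,1\}$. Fix $j$
and put $a=\int y_j$, $b=\int g$. Then
$$a(b-a)\le\min(a,0)+2\eps .$$
\end{lemma}

\begin{proof}
Put $y=y_j$ and $z=g-y$. Where $y\ge1$ we have $z\le0$, and where $y\le-1$ we have $z\ge1$. Thus
$yz\le\min(y,0)$ pointwise, and $\int yz\le\min(a,0)$.

It remains to see that $y$ and $z$ are almost uncorrelated. Write
$$y-a=p+d,\qquad z-(b-a)=q+e,$$
where $d=R_jy_j$ and $e=\sum_{i\ne j}R_iy_i$, so that $\|d\|_2+\|e\|_2\le\eps$. The functions $p$
and $q$ have mean zero, $p$ depends only on $\omega_j$, and $q$ only on the other coordinates. So
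they are orthogonal, and each has norm at most
$\|p+q\|_2\le\|g-b\|_2+\eps\le\frac12+\eps\le1$. Therefore
$$\Big|\int yz-a(b-a)\Big|=|\langle p+d,q+e\rangle|\le\|d\|_2+\|e\|_2+\|d\|_2\|e\|_2\le2\eps.
\qedhere$$
\end{proof}

In the second lemma the functions change with time. It says that if their sum climbs from $0$ to $1$
in small steps, then one of them accounts for almost the whole climb.

\begin{lemma}\label{dynamic}
Let $0<\eps\le\frac1{40}$. For $0\le j<r$ and $t=0,1,\ldots,N$ let $y_j^t\in L_2(Q)$ be
integer-valued, with $y_j^0=0$, and put $a_j^t=\int y_j^t$. Suppose that
\begin{itemize}
\item[(i)] the sums $g^t=\sum_jy_j^t$ satisfy $0=g^0\le g^1\le\dots\le g^N=\1$;
\item[(ii)] $\sum_j\|R_jy_j^t\|_2\le\eps/2$ for all $t$;
\item[(iii)] $|a_j^{t+1}-a_j^t|\le\eps$ for all $j$ and all $t<N$.
\end{itemize}
Then for some $k$ we have $\sum_j|a_j^N-\delta_{jk}|\le40r\eps$, where $\delta_{jk}$ is the
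Kronecker delta.
\end{lemma}

\begin{proof}
By (i) and (ii), Lemma \ref{static} applies to the increments $y_j^t-y_j^s$ whenever $s<t$.

Suppose that between the times $s$ and $t$ some $a_j$ drops by an amount
$\alpha\in[8\eps,9\eps]$. With $b=\int(g^t-g^s)$, Lemma \ref{static} gives
$-\alpha(b+\alpha)\le-\alpha+2\eps$, that is,
$$b\ge1-\alpha-\frac{2\eps}{\alpha}\ge\frac34-9\eps>\frac12 .$$
As $\int g^t$ grows by only $1$ in total, there cannot be two such drops one after the other. This
forces $a_j^N>-17\eps$. Indeed, otherwise let $s$ be the first time with $a_j^s\le-8\eps$. By (iii),
$a_j^s>-9\eps$, so there is a first time $t>s$ with $a_j^t\le a_j^s-8\eps$. By (iii) again, the
drops from $0$ to $s$ and from $s$ to $t$ both lie in $[8\eps,9\eps]$, a contradiction.

Since $\sum_ja_j^N=1$, there is a $k$ with $a_k^N\ge1/r$. Lemma \ref{static}, applied to the
functions $y_j^N$, gives $a_k^N(1-a_k^N)\le2\eps$, and hence $a_k^N-1\ge-2r\eps$. So the negative
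parts of the numbers $a_j^N-\delta_{jk}$ add up to at most $17r\eps+2r\eps$. These numbers have sum
zero, so their absolute values add up to at most $38r\eps$.
\end{proof}

\section{No other points}

\begin{thm}\label{main}
Every finite subset $F$ of an infinite-dimensional Banach space $X$ is the sum range of a series
in $X$.
\end{thm}

\begin{proof}
The empty set is the sum range of any series whose terms do not tend to zero. For nonempty $F$ take
the terms (\ref{terms}). By Proposition \ref{attain} every point of $F$ is in the sum range.
Conversely, fix an arrangement of the terms whose partial sums $S_0=0,S_1,S_2,\ldots$ converge to
some $S$. We must show that $S\in F$.

Let $g_m^t$ be the indicator of the union of those $A\in\DD_m$ for which $x_A$ is among the first
$t$ terms, and put $u_m^t=g_m^t-g_{m+1}^t\in H_m$. For fixed $t$, both functions vanish when $m$ is
large. For fixed $m$, the function $g_m^t$ is nondecreasing in $t$ and is eventually $\1$, so
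$u_m^t$ is eventually $0$. Summation by parts gives
$S_t=\sum_m(T_m-T_{m-1})g_m^t=\sum_mT_mu_m^t$, that is,
\begin{equation}\label{partial}
S_t=v_t+\sum_mJ_m(2^mR_mu_m^t),\qquad\mbox{where }v_t=\sum_m\Big(\int u_m^t\Big)f_m\in V .
\end{equation}
Choose $M\ge1$ with $\|S_t\|\le M$ for all $t$. By the second inequality in (\ref{proj}),
\begin{equation}\label{small}
\|R_mu_m^t\|_2\le4M2^{-m}\qquad\mbox{for all $m$ and $t$.}
\end{equation}

We first prove that $\dist(v_N,F)\to0$ as $N\to\infty$. Take $n$ so large that
$\eps=16M2^{-n}\le\frac1{40}$, and take any $N$ such that the first $N$ terms include all those of
levels $0,\ldots,n$. For $0\le j<r$ and $0\le t\le N$ put
$$y_j^t=\sum_{m\ge n,\ m\equiv j\ (\mathrm{mod}\ r)}u_m^t .$$
These integer-valued functions vanish for $t=0$ and satisfy the assumptions of Lemma \ref{dynamic}.
Condition (i) holds because $\sum_jy_j^t$ telescopes to $g_n^t$. Condition (ii) holds because, by
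(\ref{small}),
$$\sum_j\|R_jy_j^t\|_2\le\sum_{m\ge n}\|R_mu_m^t\|_2\le8M2^{-n}=\eps/2 .$$
As for (iii), adding a term of level less than $n$ changes no $y_j^t$. Adding a term $x_A$ of level
at least $n$ changes each $y_j^t$ by $0$ or $\pm\chi_A$, and $\int\chi_A\le8^{-n}\le\eps$.

Since $u_m^N=0$ for $m<n$, we have $v_N=\sum_j(\int y_j^N)f_j$. So Lemma \ref{dynamic} gives
$\dist(v_N,F)\le40r\eps\max_j\|f_j\|$. This holds for all large $N$, and $\eps$ can be made
arbitrarily small by the choice of $n$. Thus $\dist(v_N,F)\to0$.

Now fix $t$, and choose a new $n$ such that $u_m^t=0$ for $m\ge n$. For all large $N$ we have
$u_m^N=0$ for $m<n$. By (\ref{partial}) and the first inequality in (\ref{proj}), applied to
$x=S_t-S_N$, we then have $\|S_t-v_N\|\le2\|S_t-S_N\|$. Letting $N\to\infty$ we get
$\dist(S_t,F)\le2\|S_t-S\|$. Letting $t\to\infty$ we get $\dist(S,F)=0$, so $S\in F$.
\end{proof}

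\begin{remark}
The convergence in Proposition \ref{attain} is conditional even when $F$ is a single point. Indeed,
let $n\ge1$ and $B=\{\omega\in Q:\omega_{n+1}<\frac12\}$. Then $\|R_n\chi_B\|_2=\frac12$, so by
(\ref{proj}) the terms $x_A$ of level $n$ with $A\subset B$ have a sum of norm at least $2^{n-3}$.
The finite subsums are therefore unbounded, which rules out unconditional convergence.
\end{remark}

\begin{thebibliography}{9}

\bibitem{D} A. Dvoretzky, {\em Some results on convex bodies and Banach spaces}, Proc. Internat.
Sympos. Linear Spaces (Jerusalem, 1960), Jerusalem Academic Press, 1961, 123--160.

\bibitem{KK} M. I. Kadets and V. M. Kadets, {\em Series in Banach Spaces: Conditional and
Unconditional Convergence}, Oper. Theory Adv. Appl. 94, Birkh\"auser, Basel, 1997.

\bibitem{KW} M. I. Kadets and K. Wo\'zniakowski, {\em On series whose permutations have only two
sums}, Bull. Polish Acad. Sci. Math. 37 (1989), 15--21.

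\bibitem{VK} V. M. Kadets, {\em A problem of S. Banach (Problem 106 from the ``Scottish Book'')},
Funct. Anal. Appl. 20 (1986), 317--319.

\bibitem{Ko} P. A. Kornilov, {\em On the set of sums of a conditionally convergent series of
functions}, Math. USSR-Sb. 65 (1990), 119--131.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach Spaces I}, Springer, Berlin,
1977.

\bibitem{W} J. O. Wojtaszczyk, {\em A series whose sum range is an arbitrary finite set}, Studia
Math. 171 (2005), 261--281. References are to the version arXiv:0803.0415.

\end{thebibliography}

\end{document}
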